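# A short proof that zero-noise limits are invariant and recurrent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dong, Jiang and Zhai proved that weak limits of stationary measures of small random perturbations of a semiflow on a Polish space are invariant and are concentrated on the Birkhoff center. We prove their theorem from first principles, with one explicit function for each conclusion. A Lipschitz envelope gives invariance, and the distance to the forward orbit gives recurrence. The proof does not use tightness, Prokhorov's theorem, the portmanteau theorem or Poincaré's recurrence theorem.

## 1. The theorem

Let $(M,\rho)$ be a separable metric space. A *semiflow* on $M$ is a family of continuous maps $\Phi_t:M\to M$, $t\ge0$, with $\Phi_0=\mathrm{id}$ and $\Phi_{t+s}=\Phi_t\circ\Phi_s$. We do not need continuity in $t$. Let $\omega(x)$ be the set of limits of sequences $\Phi_{t_n}x$ with $t_n\to\infty$. The *Birkhoff center* is
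$$B(\Phi)=\overline{\{x\in M: x\in\omega(x)\}}.$$

For $\epsilon\in(0,1]$, let $X^\epsilon_t(x)$ be an $M$-valued process started at $x$, with transition probabilities that are Borel in $x$. A Borel probability measure $\nu$ is *stationary* for $X^\epsilon$ if
$$\int \mathbb E\,g(X_t^\epsilon(x))\,\nu(dx)=\int g\,d\nu$$
for all $t\ge0$ and all bounded Borel $g$. Weak convergence $\mu_i\to\mu$ means that $\int g\,d\mu_i\to\int g\,d\mu$ for all bounded continuous $g$.

The hypothesis on the noise is that, for every compact $K\subset M$ and all $t,\delta>0$,
$$\lim_{\epsilon\to0}\ \sup_{x\in K}\ \mathbb P\{\rho(X^\epsilon_t(x),\Phi_tx)\ge\delta\}=0. \tag{PC}$$

**Theorem.** *Assume (PC). Let $\epsilon_i\to0$, let $\mu_i$ be stationary for $X^{\epsilon_i}$, and suppose that $\mu_i\to\mu$ weakly. Then:*

**(a)** *$\mu\circ\Phi_t^{-1}=\mu$ for every $t\ge0$.*

**(b)** *$x\in\omega(x)$ for $\mu$-almost every $x$. In particular, $\mu(B(\Phi))=1$ and $\operatorname{supp}\mu\subset B(\Phi)$.*

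For Polish $M$ this is the main result, Theorem 2.1, of Chen, Dong, Jiang and Zhai [1].

Continuity of $\Phi_t$ is part of the definition of a semiflow in the appendix of [1], and the proof there uses it explicitly. The list of standing properties in [1, §2] mentions only Borel measurability. Section 4 shows that the theorem is false under measurability alone, and that continuity almost everywhere is enough.

## 2. Known proofs and what is new

Invariance of zero-noise limits goes back to Khasminskii [2]; see also Kifer [3]. I know two routes to (a) in the generality of [1].

**The tightness route.** By Prokhorov's theorem, a weakly convergent sequence on a Polish space is tight. One chooses a compact set carrying most of every $\mu_i$ and estimates the error on and off that set. This is the proof in [1], which also establishes a uniform continuity claim near the image of the compact set. Uniformly continuous or Lipschitz test functions make that claim unnecessary. Such test functions are used in the recent variants [4, §6] and [5, Theorem 3.1]. The resulting estimate is short, but under (PC) it rests on Prokhorov's theorem.

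**The varying-measure route.** One can instead use a limit theorem in which the integrand and the measure both vary; see Karr [6] and Serfozo [7]. A convenient form is [8, Theorem 1.1]: if $\mu_i\to\mu$ weakly on a metric space and the $f_i\ge0$ are Borel, then
$$\int\liminf_{i\to\infty,\ y\to x}f_i(y)\,\mu(dx)\le\liminf_{i\to\infty}\int f_i\,d\mu_i .$$
This avoids tightness. Its simplified proof by Feinberg, Kasyanov and Zadoianchuk [8] takes tail infima, passes to their lower semicontinuous hulls, applies the portmanteau theorem for semicontinuous functions, and concludes by monotone convergence.

**Recurrence.** Part (b) is deduced from Poincaré's recurrence theorem in [1] and in [5, §4]. The standard proof shows that almost every point of a set returns to it, obtains infinitely many returns, and applies this to a countable base. See [9, §2], or the appendix of [1], which follows Mañé.

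**What is new.** The contribution here is a proof that replaces these auxiliary theorems by two formulas.

- For (a), formula (1) gives a bounded Lipschitz function lying below all but finitely many of the integrands. The definition of weak convergence applies to it directly. There is no compact set of large measure to construct, no splitting of integrals, and no semicontinuous regularization.
- For (b), formula (3) gives a function that is nondecreasing along orbits and depends on a point $z$. Substituting $z=x$ gives returns at all scales and at arbitrarily late times in one step. Recurrence for sets is never needed.

The underlying devices are classical. Formula (1) is the Pasch–Hausdorff envelope [10, Chapter 9] of a tail infimum, a construction familiar from $\Gamma$-convergence. It merges the steps of the argument in [8] into one. The principle that a function monotone along orbits is almost everywhere invariant is also standard; see, for example, [5, §4]. I have not found the argument of (b) in the literature, although its conclusion is Poincaré's.

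Beyond basic properties of the integral, the proof uses only three facts:

1. Fatou's lemma for a fixed measure.
2. Bounded continuous functions determine a Borel probability measure on a metric space.
3. If $Y_n$ converges in probability to a point $y$, then $\mathbb E g(Y_n)\to g(y)$ for bounded continuous $g$.

## 3. The proof

Replacing $\rho$ by $\min(\rho,1)$ changes neither the hypotheses nor the conclusions, so assume $\rho\le1$.

### (a) Invariance

Fix $t>0$ and a continuous $g$ with $|g|\le1$. Put
$$u_i(y)=\mathbb E\,g(X^{\epsilon_i}_t(y))-g(y).$$
Then $|u_i|\le2$, and stationarity gives $\int u_i\,d\mu_i=0$. Define
$$w_n(x)=\inf_{i\ge n,\ y\in M}\big[\,u_i(y)+n\rho(x,y)\,\big]. \tag{1}$$
Taking $y=x$ shows that $-2\le w_n\le u_i\le 2$ for all $i\ge n$. As an infimum of $n$-Lipschitz functions, $w_n$ is continuous. Hence
$$\int w_n\,d\mu=\lim_{i\to\infty}\int w_n\,d\mu_i\le0 .$$

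Fix $x$, and choose $i_n\ge n$ and $y_n$ attaining the infimum in (1) to within $1/n$. Then $n\rho(x,y_n)\le5$, so $y_n\to x$ and $\Phi_ty_n\to\Phi_tx$. By (PC) for the compact set $\{x,y_1,y_2,\dots\}$, it follows that $X^{\epsilon_{i_n}}_t(y_n)\to\Phi_tx$ in probability. Therefore
$$\liminf_{n}w_n(x)\ \ge\ \liminf_n u_{i_n}(y_n)\ =\ g(\Phi_tx)-g(x). \tag{2}$$
Fatou's lemma now gives $\int(g\circ\Phi_t-g)\,d\mu\le0$. Replacing $g$ by $-g$ gives equality, so $\mu\circ\Phi_t^{-1}=\mu$.

### (b) Recurrence

For $z\in M$, consider the bounded Borel function
$$h_z(x)=\inf_{k=0,1,2,\dots}\rho(z,\Phi_kx). \tag{3}$$
For each integer $n\ge1$ we have $h_z\circ\Phi_n\ge h_z$, since the infimum on the left runs over fewer points. By (a), the two sides have the same integral, so they agree almost everywhere.

Thus, for $x$ outside a single null set, $h_z(\Phi_nx)=h_z(x)$ for all $n$ and all $z$ in a fixed countable dense set. Both sides are $1$-Lipschitz in $z$, so the equality holds for every $z\in M$. Take $z=x$:
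$$\inf_{k\ge n}\rho(x,\Phi_kx)=h_x(\Phi_nx)=h_x(x)=0\qquad\text{for every }n.$$
Hence $x\in\omega(x)$. The closed set $B(\Phi)$ therefore has full measure and contains $\operatorname{supp}\mu$. $\qquad\blacksquare$

## 4. Remarks on the hypotheses

The proof above is complete. These remarks concern its scope.

**Continuity almost everywhere suffices.** Part (a) uses continuity of $\Phi_t$ only at the point $x$, and Fatou's lemma needs (2) only for almost every $x$. Part (b) uses only measurability. So the same proof works when each $\Phi_t$ is Borel and is continuous at $\mu$-almost every point.

**Measurability alone does not suffice.** On $M=\mathbb R\times[0,1]$, define
$$\Phi_t(a,b)=(a+t\,v(b),\,b),\qquad v(0)=1,\quad v(b)=b\ \text{ for } b>0.$$
This is a semigroup of Borel maps with continuous trajectories. Let $X_t^\epsilon(a,b)=(a,b)$ if $b=\epsilon$, and let $X_t^\epsilon(a,b)=\Phi_t(a,b)$ otherwise. The distance between $X^\epsilon_t$ and $\Phi_t$ is at most $\epsilon t$ everywhere, so (PC) holds.

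The measures $\delta_{(0,\epsilon)}$ are stationary and converge to $\delta_{(0,0)}$. But every orbit of $\Phi$ escapes to infinity. Thus $\delta_{(0,0)}$ is not invariant and $B(\Phi)=\varnothing$, so both conclusions fail.

**The variant used for stochastic PDEs.** In [1, Remark 1], (PC) is required only on compact sets that witness tightness. The same argument covers this case, even without compactness. Suppose that for every $\eta>0$ there is a Borel set $K$ on which (PC) holds and with $\mu_i(K)\ge1-\eta$ for all $i$.

In part (a), redefine $u_i$ to equal $2$ outside $K$. Then $\int u_i\,d\mu_i\le4\eta$, so $\int w_n\,d\mu\le4\eta$. The inequality
$$\liminf_n u_{i_n}(y_n)\ge g(\Phi_tx)-g(x)$$
still holds. Along indices with $y_n\in K$ it follows from (PC) on $K$, and along the other indices $u_{i_n}(y_n)=2$. Fatou's lemma gives $\int(g\circ\Phi_t-g)\,d\mu\le4\eta$. Let $\eta\to0$ and conclude as before.
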